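\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{$L^2$ existence for the $\overline{\partial}$ operators in infinite dimensions, one variable at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yu and Zhang proved that, for a Gaussian measure on $\ell^p$ with $p\in[1,\infty)$, every $\dbar$-closed square integrable $(s,t+1)$-form $f$ equals $\dbar u$ for some $(s,t)$-form $u$ with $\|u\|\le\|f\|$. We give a short, self-contained proof of this theorem, for all $s$ and $t$ and with the same constant. The only estimate needed is one integration by parts in a single complex variable. The solution is then defined by a formula of the kind known for finite products of domains, and both the bound and the equation are checked by a telescoping sum.
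\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{eq:dbar}
\dbar u=f
\end{equation}
for a $\dbar$-closed form $f$ in infinitely many complex variables. In finitely many variables, \eqref{eq:dbar} can be solved on any pseudoconvex domain by the weighted $L^2$ estimates of H\"ormander \cite{Hor}. In infinite dimensions, Henrich \cite{Hen} and Raboin \cite{Rab} found solutions defined on proper subspaces, and Lempert \cite{Lem} solved the equation on balls of $\ell^1$ for Lipschitz $(0,1)$-forms. Three lines of work bear directly on what follows:
\begin{itemize}
\item Yu and Zhang \cite{YZ} introduced Gaussian $L^2$ spaces of $(s,t)$-forms on $\ell^p$, and solved \eqref{eq:dbar} in these spaces with $\|u\|\le\|f\|$. They prove the Morrey--Kohn--H\"ormander identity for test forms on $\C^n$, extend the resulting estimate by mollification, solve a truncated equation for each $n$, and take a weak limit. Wang, Yu and Zhang \cite{WYZ} later treated pseudoconvex domains in $\ell^2$.

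\item There is an older Hodge theory on Wiener spaces. Shigekawa \cite{Shi} proved the vanishing of $L^2$ de Rham cohomology in positive degrees by a Weitzenb\"ock formula, and Nishimura \cite{Nis} studied $(s,t)$-forms on complex Wiener spaces. Yang reproved Shigekawa's theorem by the chaos expansion \cite{Yan1} and by Clark--Ocone formulae \cite{Yan2}. The chaos method also applies to \eqref{eq:dbar}. It needs a complete system of complex Hermite polynomials, the identification of the weak $\dbar$ with an operator on a Fock space, and an identity for the Laplacian on forms.

\item On a polydisc, the Dolbeault--Grothendieck lemma solves \eqref{eq:dbar} one variable at a time. Following Zucker \cite{Zuc}, Chakrabarti and Shaw \cite[Section 4]{CS} gave an $L^2$ version for finite products of Lipschitz domains. Their solution operator combines the canonical solution operators and the harmonic projections of the factors, and they justify it by the Hodge decomposition and Friedrichs' lemma. For $(0,1)$-forms on products of planar domains, the formula and its telescoping structure also appear in Li \cite[Theorem 2.5]{Li}.
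\end{itemize}

Our purpose is to give an elementary proof of the main theorem of \cite{YZ}, which is Theorem \ref{thm:main} below. We take the shape of the solution from the third line of work: formula \eqref{eq:u} is the Zucker--Chakrabarti--Shaw formula with infinitely many factors, and it is also an analogue of a Clark--Ocone formula. Two observations turn it into a short proof:
\begin{itemize}
\item The operators in the formula satisfy a Bessel-type inequality (Corollary \ref{cor:bessel}). This gives convergence and the constant $1$ together, so no passage from $\C^n$ to $\ell^p$ is needed.

\item We apply these operators to the test function instead of to $f$. The test function may be taken to be a product of functions of one variable, and then each operator changes a single factor. Thus $f$ is never smoothed or approximated, and no question about domains of unbounded operators arises.
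\end{itemize}

The proof uses no Hermite expansion, no Laplacian or a priori estimate on forms, and no weak compactness. From \cite{YZ} we take only the definitions. Beyond basic integration theory, we use orthogonal projections, the Riesz representation theorem and the Weierstrass approximation theorem.

\section{Preliminaries}

\subsection{Forms and the $\dbar$ operator on $\ell^p$}

We recall the setting of \cite{YZ}. Fix $p\in[1,\infty)$, integers $s,t\ge0$, and positive numbers $a_j$ with $\sum_j a_j<1$. Put $b_j=\sqrt2\,a_j$, and let $\mathcal N_{a_j}$ be the probability measure $(\pi b_j^2)^{-1}e^{-|z|^2/b_j^2}\,\mathrm dx\,\mathrm dy$ on $\C$. The product of these measures is carried by $\ell^1\subset\ell^p$, because $\sum_j|z_j|$ has finite expectation. Its restriction to $\ell^p$ is a Borel probability measure $P$, and $L^2(\ell^p,P)$ is the $L^2$ space of the product measure. We write $\ip gh=\int g\overline h\,\mathrm dP$. The class $\mathscr C_c^\infty$ of test functions is the union over $n$ of the spaces $C_c^\infty(\C^n)$ of complex-valued functions of $z_1,\dots,z_n$.

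All multi-indices are strictly increasing. If $j<\min J$, then $jJ$ denotes $J$ with $j$ placed in front; we set $\min\emptyset=\infty$. For $K=(k_0,\dots,k_t)$, we write $K_r$ for $K$ with $k_r$ removed. Let $b_J=\prod_{j\in J}b_j$. The Hilbert space $L^2_{(s,t)}(\ell^p)$ consists of the forms
\[
u=\sum_{|I|=s,\,|J|=t}U_{I,J}\,\mathrm dz^I\wedge\mathrm d\overline z^J,
\qquad
\|u\|^2=\sum_{I,J}b_I^2b_J^2\,\|U_{I,J}\|^2<\infty,
\]
with $U_{I,J}\in L^2(\ell^p,P)$. Let $f\in L^2_{(s,t+1)}(\ell^p)$ have coefficients $F_{I,K}$, and put $\delta_j=\partial/\partial z_j-\overline{z_j}/b_j^2$. By definition, $\dbar u=f$ means that
\[
(-1)^s\ip{F_{I,K}}{\varphi}=-\sum_{r=0}^t(-1)^r\ip{U_{I,K_r}}{\delta_{k_r}\varphi}
\]
for all $|I|=s$, $|K|=t+1$ and $\varphi\in\mathscr C_c^\infty$. As in \cite{YZ}, $T$ denotes this operator on $(s,t)$-forms and $S$ the same operator on $(s,t+1)$-forms. We write $D_T$ for the domain of $T$, and $N_T$, $N_S$ for the kernels.

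To remove the weights, we describe every form by its normalized coefficients $u_{I,J}=b_Ib_JU_{I,J}$, and we set
\[
A_j=-b_j\delta_j=\frac{\overline{z_j}}{b_j}-b_j\frac{\partial}{\partial z_j}.
\]
Then $\|u\|^2=\sum_{I,J}\|u_{I,J}\|^2$, and $Tu=f$ becomes
\begin{equation}\label{eq:weak}
(-1)^s\sum_{r=0}^t(-1)^r\ip{u_{I,K_r}}{A_{k_r}\varphi}=\ip{f_{I,K}}{\varphi},
\qquad\forall\,\varphi\in\mathscr C_c^\infty,
\end{equation}
for all $I$ and $K$. The same definition one degree higher, written for the multi-index $jK$, shows that $f\in N_S$ means
\begin{equation}\label{eq:closed}
\sum_{r=0}^t(-1)^r\ip{f_{I,jK_r}}{A_{k_r}\psi}=\ip{f_{I,K}}{A_j\psi},
\qquad\forall\,\psi\in\mathscr C_c^\infty,
\end{equation}
for all $I$, $K$ and $j<k_0$.

\subsection{Product test functions}

We write $\varphi_1\otimes\dots\otimes\varphi_n$ for the function $\varphi_1(z_1)\cdots\varphi_n(z_n)$, and call it a \emph{product test function of length $n$} if every $\varphi_i$ lies in $C_c^\infty(\C)$.

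\begin{lemma}\label{lem:product}
Fix $I$ and $K$. If the equality in \eqref{eq:weak} holds for all product test functions of length at least $k_t$, then it holds for all $\varphi\in\mathscr C_c^\infty$.
\end{lemma}

\begin{proof}
Regard $\varphi$ as a smooth function on $\C^n$ with $n\ge k_t$. It is bounded, and so are its first derivatives. Take $\chi\in C_c^\infty(\C)$ equal to $1$ near $0$, and put $\chi_m=\prod_{i\le n}\chi(z_i/m)$. By the $C^1$ form of the Weierstrass theorem, there is a polynomial $q_m$ in $z,\overline z$ such that $q_m-\varphi$ and its first derivatives have modulus at most $1/m$ on the support of $\chi_m$. Then $\chi_mq_m$ is a finite sum of product test functions of length $n$. It tends to $\varphi$ pointwise and boundedly, together with its first derivatives. Since $z_k\in L^2(\ell^p,P)$, dominated convergence gives $\chi_mq_m\to\varphi$ and $A_k(\chi_mq_m)\to A_k\varphi$ in $L^2(\ell^p,P)$ for $k\le n$.
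\end{proof}

\section{$L^2$ estimate in one complex variable}

Let $H_j=L^2(\C,\mathcal N_{a_j})$. The next lemma is the one-dimensional case of H\"ormander's argument \cite{Hor}.

\begin{lemma}\label{lem:one}
There are bounded linear operators $Q_j$ and $B_j$ on $H_j$ such that:
\begin{itemize}
\item[\rm(a)] $Q_jA_j\varphi=0$ and $B_jA_j\varphi=\varphi$ for all $\varphi\in C_c^\infty(\C)$;
\item[\rm(b)] $\|B_jh\|^2\le\|h\|^2-\|Q_jh\|^2$ for all $h\in H_j$;
\item[\rm(c)] for each $h\in H_j$ there are $\eta_m\in C_c^\infty(\C)$ with $\eta_m\to B_jh$ and $A_j\eta_m\to h-Q_jh$ in $H_j$.
\end{itemize}
\end{lemma}

\begin{proof}
On $C_c^\infty(\C)$, the operator $D_j=b_j\,\partial/\partial\overline{z_j}$ satisfies $D_jA_j=A_jD_j+1$, and integration by parts gives $\ip{A_j\varphi}{\psi}=\ip{\varphi}{D_j\psi}$. Hence
\begin{equation}\label{eq:one}
\|A_j\varphi\|^2=\ip{\varphi}{D_jA_j\varphi}=\|D_j\varphi\|^2+\|\varphi\|^2\ge\|\varphi\|^2.
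\end{equation}
Let $V_j$ be the closure of $A_jC_c^\infty(\C)$ in $H_j$, and let $Q_j$ be the orthogonal projection onto $V_j^\perp$. By \eqref{eq:one}, the map $A_j\varphi\mapsto\varphi$ is well defined and extends to a contraction from $V_j$ into $H_j$. Let $B_j$ be this contraction on $V_j$ and zero on $V_j^\perp$. Then (a) holds, and (b) follows from $\|B_jh\|\le\|h-Q_jh\|$. For (c), choose $\eta_m$ with $A_j\eta_m\to h-Q_jh\in V_j$ and apply $B_j$.
\end{proof}

By Fubini's theorem, $L^2(\ell^p,P)$ is the space of square integrable $H_j$-valued functions of the variables other than $z_j$. So $Q_j$ and $B_j$ act on $L^2(\ell^p,P)$ through the variable $z_j$, and (b) remains true there by integration. On a product of functions of one variable, they change only the $j$-th factor. Define
\[
E_1=\mathrm{Id},\qquad E_{j+1}=Q_jE_j,\qquad G_j=B_jE_j\qquad(j\in\N).
\]

\begin{corollary}\label{cor:bessel}
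For every $h\in L^2(\ell^p,P)$, we have $\sum_{j=1}^\infty\|G_jh\|^2\le\|h\|^2$.
\end{corollary}

\begin{proof}
By (b), $\|G_jh\|^2\le\|E_jh\|^2-\|E_{j+1}h\|^2$. Sum over $j$.
\end{proof}

\section{Solving the $\dbar$ equation on $\ell^p$}

Let $f\in L^2_{(s,t+1)}(\ell^p)$. For $|I|=s$ and $|J|=t$, define $u_{I,J}\in L^2(\ell^p,P)$ by
\begin{equation}\label{eq:u}
\ip{u_{I,J}}{h}=(-1)^s\sum_{j<\min J}\ip{f_{I,jJ}}{G_jh},
\qquad\forall\,h\in L^2(\ell^p,P).
\end{equation}
By the Cauchy--Schwarz inequality and Corollary \ref{cor:bessel}, the series converges absolutely and defines a bounded conjugate-linear functional of $h$. The Riesz representation theorem therefore yields $u_{I,J}$, with
\begin{equation}\label{eq:bound}
\|u_{I,J}\|^2\le\sum_{j<\min J}\|f_{I,jJ}\|^2.
\end{equation}
Let $u$ be the form with normalized coefficients $u_{I,J}$. We can now prove the theorem of Yu and Zhang.

\begin{theorem}\label{thm:main}
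Let $p\in[1,\infty)$ and $s,t\ge0$. For every $f\in N_S$, the form $u$ defined by \eqref{eq:u} belongs to $D_T$ and satisfies
\[
Tu=f,\qquad \|u\|_{L^2_{(s,t)}(\ell^p)}\le\|f\|_{L^2_{(s,t+1)}(\ell^p)}.
\]
\end{theorem}

\begin{proof}
Each multi-index of length $t+1$ can be written as $jJ$ in exactly one way. Summing \eqref{eq:bound} over $I$ and $J$ thus gives $u\in L^2_{(s,t)}(\ell^p)$ and $\|u\|\le\|f\|$.

It remains to check \eqref{eq:weak}. Fix $I$ and $K=(k_0,\dots,k_t)$, and put $k=k_0$. By Lemma \ref{lem:product}, we may assume that $\varphi=\varphi_1\otimes\dots\otimes\varphi_n$ is a product test function with $n\ge k_t$. We have $\min K_0>k$, and $\min K_r=k$ for $r\ge1$. So, by \eqref{eq:u}, the left side of \eqref{eq:weak} equals
\begin{equation}\label{eq:split}
\sum_{k\le j<\min K_0}\ip{f_{I,jK_0}}{G_jA_k\varphi}
+\sum_{j<k}\ \sum_{r=0}^t(-1)^r\ip{f_{I,jK_r}}{G_jA_{k_r}\varphi}.
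\end{equation}

Consider the first sum. Lemma \ref{lem:one}(a), applied to the $k$-th factor, gives $G_kA_k\varphi=E_k\varphi$ and $E_{k+1}A_k\varphi=0$. The latter implies $G_jA_k\varphi=0$ for all $j>k$. Hence the first sum equals $\ip{f_{I,K}}{E_k\varphi}$.

Now fix $j<k$. For $i<j$, choose $\eta_{i,m}\in C_c^\infty(\C)$ tending to $Q_i\varphi_i$ in $H_i$. By Lemma \ref{lem:one}(c), choose $\eta_{j,m}\in C_c^\infty(\C)$ with $\eta_{j,m}\to B_j\varphi_j$ and $A_j\eta_{j,m}\to\varphi_j-Q_j\varphi_j$ in $H_j$. Put
\[
\psi_m=\eta_{1,m}\otimes\dots\otimes\eta_{j,m}\otimes\varphi_{j+1}\otimes\dots\otimes\varphi_n\in\mathscr C_c^\infty.
\]
Since $k_r>j$, the operator $A_{k_r}$ acts on a factor that does not depend on $m$. Taking limits factor by factor, we obtain
\[
A_{k_r}\psi_m\to G_jA_{k_r}\varphi,\qquad A_j\psi_m\to E_j\varphi-E_{j+1}\varphi
\qquad\text{in }L^2(\ell^p,P).
\]
Therefore \eqref{eq:closed}, with $\psi=\psi_m$ and $m\to\infty$, gives
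\[
\sum_{r=0}^t(-1)^r\ip{f_{I,jK_r}}{G_jA_{k_r}\varphi}=\ip{f_{I,K}}{E_j\varphi-E_{j+1}\varphi}.
\]

Consequently, \eqref{eq:split} equals
\[
\ip{f_{I,K}}{E_k\varphi}+\sum_{j<k}\ip{f_{I,K}}{E_j\varphi-E_{j+1}\varphi}
=\ip{f_{I,K}}{E_1\varphi}=\ip{f_{I,K}}{\varphi},
\]
which is \eqref{eq:weak}.
\end{proof}

The description of all solutions given in \cite{YZ} follows.

\begin{corollary}
For every $f\in N_S$, there is exactly one solution $u_0$ of $Tu_0=f$ orthogonal to $N_T$. It satisfies $\|u_0\|\le\|f\|$, and the set of all solutions is $u_0+N_T$.
\end{corollary}

\begin{proof}
By \eqref{eq:weak}, $N_T$ is a closed subspace, and the solutions form the coset $u+N_T$. Its only element in $N_T^\perp$ is the orthogonal projection of $u$ onto $N_T^\perp$.
\end{proof}

\begin{remark}\rm
In \cite{YZ}, the solution is presented as a weak limit of forms $u_n$ that solve $\dbar u_n=M_nf$ on $\C^n$ with $\|u_n\|\le\|M_nf\|$. Here $M_n$ deletes the coefficients having an index larger than $n$, and applies to the others the orthogonal projection $\Pi_n$ onto functions of $z_1,\dots,z_n$.

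Our solution is such a limit, even in norm, with $u_n=M_nu$. Indeed, \eqref{eq:weak} with indices at most $n$ and $\varphi\in C_c^\infty(\C^n)$ says that $\dbar M_nu=M_nf$ on $\C^n$. If $h=\Pi_nh$, then $G_jh=\Pi_nG_jh$ for $j\le n$, while $G_jh=0$ for $j>n$ because $1\perp V_j$. So \eqref{eq:u} and Corollary \ref{cor:bessel} give $\|M_nu\|\le\|M_nf\|$. Any other weak limit of admissible $u_n$ also satisfies the conclusions of Theorem \ref{thm:main}, since \eqref{eq:weak} and the norm bound survive weak limits.
\end{remark}

\begin{remark}\rm
The constant $1$ in Theorem \ref{thm:main} is the one stated in \cite{YZ}. For $t\ge1$ it is not optimal: the identity for test forms computed there has a factor $t+1$ to spare, which \eqref{eq:u} does not exploit.
\end{remark}

\begin{remark}\rm
Unlike a Hermite expansion, the argument is not tied to Gaussian measures. Replace $\mathcal N_{a_j}$ by a probability measure $e^{-w_j}\,\mathrm dx\,\mathrm dy$ on $\C$, where $w_j$ is smooth, $\partial w_j/\partial z_j$ is square integrable for this measure, and $b_j^2\,\partial^2w_j/\partial z_j\partial\overline{z_j}\ge1$. Put $A_j=b_j(\partial w_j/\partial z_j-\partial/\partial z_j)$. Then $D_jA_j-A_jD_j\ge1$, so $\|A_j\varphi\|\ge\|\varphi\|$ still holds. The rest of the proof is unchanged, and gives Theorem \ref{thm:main} on $\C^{\N}$ with the product measure.
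\end{remark}

\end{document}
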